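\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hn}{H_{\frac{\partial}{\partial n}}}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{\bf A short proof of the existence of constant $T$-curvature\\ conformal metrics on $4$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
A theorem of Ndiaye states that, under two conformally invariant non-degeneracy assumptions, a compact Riemannian $4$-manifold with boundary has a conformal metric with constant $T$-curvature, zero $Q$-curvature and zero mean curvature. We give a short non-variational proof of the full theorem. The problem is written as an integral equation on the boundary and solved by the Leray--Schauder fixed point theorem. The boundary has odd dimension, so it carries a vector field without zeros. From this field we build a finite rank perturbation which prevents blow-up while the parameter crosses the resonant values. One Pohozaev type identity gives both this fact and the quantization of blow-up. Negative eigenvalues need no separate treatment.

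\begin{center}
\bigskip
{\bf Key Words:} $T$-curvature, $Q$-curvature, Conformal geometry, Pohozaev identity,\\ Leray--Schauder continuation.

\bigskip
{\bf AMS subject classification: 35B33, 35J40, 47H11, 53C18, 53C21}
\end{center}

\section{Introduction}

Each conformally covariant operator comes with a curvature, and one may ask whether that curvature can be made constant in a given conformal class. For the Laplacian and the Gauss curvature of a closed surface, the answer is the {\em Uniformization Theorem}. In dimension four the corresponding objects are the Paneitz operator and Branson's $Q$-curvature,
\[
P^4_gu=\Delta_g^2u-\dv_g\Big(\big(\tfrac23R_gg-2Ric_g\big)du\Big),\qquad
Q_g=-\tfrac1{12}\big(\Delta_gR_g-R_g^2+3|Ric_g|^2\big).
\]
On closed manifolds with $Ker\,P^4_g\simeq\R$, metrics of constant $Q$-curvature were found by Chang--Yang \cite{cy} when $P^4_g\ge0$ and $\int Q_g\,dV_g<8\pi^2$. Djadli--Malchiodi \cite{dm} found them whenever this integral is not a positive integer multiple of $8\pi^2$, and Ndiaye \cite{nd0} treated the other dimensions.

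Now let $(M,g)$ be a compact smooth Riemannian $4$-manifold with non-empty smooth boundary $\Sigma=\partial M$. We write $\hat g$ for the induced metric, $\partial_n$ for the inward normal derivative, $L_g$ for the second fundamental form and $H_g$ for the mean curvature. Chang--Qing \cite{cq1} introduced a third order boundary operator $P^3_g$ and a curvature $T_g\in C^\infty(\Sigma)$ such that, for $g_u=e^{2u}g$,
\[
P^4_gu+2Q_g=2Q_{g_u}e^{4u}\quad\text{in }M,\qquad P^3_gu+T_g=T_{g_u}e^{3u}\quad\text{on }\Sigma.
\]
The total curvature
\[
\kappa=\kappa_{(P^4,P^3)}=\int_MQ_g\,dV_g+\int_\Sigma T_g\,dS_g
\]
depends only on the conformal class. Since $H_{g_u}=e^{-u}(H_g-\partial_nu)$, every class contains a metric with minimal boundary. As in \cite{nd}, we take such a metric as background, so that $H_g=0$ throughout. Then $g_u$ has zero $Q$-curvature, constant $T$-curvature $\bar T$ and zero mean curvature exactly when
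\begin{equation}\label{bvp}
\left\{
\begin{aligned}
P^4_gu+2Q_g&=0&&\text{in }M;\\
P^3_gu+T_g&=\bar Te^{3u}&&\text{on }\Sigma;\\
\partial_nu&=0&&\text{on }\Sigma.
\end{aligned}
\right.
\end{equation}

On $\Hn=\{u\in H^2(M):\partial_nu=0\}$ consider the symmetric form
\[
\langle P^{4,3}_gu,v\rangle=\int_M\Big(\Delta_gu\,\Delta_gv+\big(\tfrac23R_gg-2Ric_g\big)(\nabla u,\nabla v)\Big)dV_g-2\int_\Sigma L_g(\nabla_{\hat g}u,\nabla_{\hat g}v)\,dS_g .
\]
Its kernel contains the constants. For $u,v\in\Hn$ with $u$ smooth, one has (see \cite{cq1} or \cite[Section 1]{ca})
\begin{equation}\label{green}
P^3_gu=\tfrac12\partial_n\Delta_gu+\langle L_g,\nabla^2_{\hat g}u\rangle,\qquad
\langle P^{4,3}_gu,v\rangle=\int_Mv\,P^4_gu\,dV_g+2\int_\Sigma v\,P^3_gu\,dS_g .
\end{equation}
The purpose of this paper is to give a short proof of the main theorem of \cite{nd}.

\begin{thm}[Ndiaye]\label{main}
If $Ker\,P^{4,3}_g\simeq\R$ and $\kappa\neq4\pi^2k$ for $k=1,2,\dots$, then some smooth metric conformal to $g$ has constant $T$-curvature, zero $Q$-curvature and zero mean curvature.
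\end{thm}

\begin{rem}
No sign is assumed for $P^{4,3}_g$ or for $\kappa$, and $\Sigma$ may be disconnected or non-orientable. One argument covers all these cases.
\end{rem}

When $P^{4,3}_g\ge0$ and $\kappa<4\pi^2$, a solution can be found by minimization, see \cite{cq2}. The general proof in \cite{nd} follows the method of \cite{dm,nd0} and has two parts. The first is a blow-up analysis, which rests on Xu's classification of entire solutions \cite{xu}, the extraction of all bubbles, and estimates in the regions between them. The second is a min-max scheme. It uses improved trace Moser--Trudinger inequalities, the topology of spaces of formal barycenters, projections onto these spaces, test function estimates and Struwe's monotonicity method \cite{str}, and it must be modified when $P^{4,3}_g$ has negative eigenvalues. None of these tools is used here.

In Section 2 we construct an operator $K$ on $\Sigma$ whose kernel is symmetric and behaves like $\log\frac1{d(x,y)}$. Problem \eqref{bvp} then reduces to
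\begin{equation}\label{mf}
w=\varphi+\rho K\mu_w\quad\text{on }\Sigma,\qquad\text{where}\quad\mu_w=\frac{e^w}{\int_\Sigma e^w\,dS_g}.
\end{equation}
Here $w=3u|_\Sigma$, $\rho=\frac{3\kappa}{2\pi^2}$, and $\varphi$ is a fixed smooth function. The excluded values $\kappa=4\pi^2k$ become $\rho=6k$; we call them {\em resonant}. We identify $\mu_w$ with the probability measure $\mu_w\,dS_g$. The following statement takes the place of the compactness theorem of \cite{nd}.

\begin{thm}\label{comp}
Assume $Ker\,P^{4,3}_g\simeq\R$. Let $w_l,\varphi_l\in C^\infty(\Sigma)$ satisfy $w_l=\varphi_l+\rho_lK\mu_{w_l}$, where $\rho_l\to\rho\in\R$ and $(\varphi_l)$ is bounded in $C^1(\Sigma)$. If $\|w_l\|_{L^\infty}\to\infty$, then $\rho=6N$ for a positive integer $N$, and there are $p_1,\dots,p_N\in\Sigma$ such that, along a subsequence,
\[
\mu_{w_l}\rightharpoonup\frac1N\sum_{i=1}^N\delta_{p_i}.
\]
\end{thm}

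We now explain the proofs and where their ingredients come from. For Theorem \ref{comp}, the argument of Brezis--Merle \cite{bm} shows that the limit measure has finite support. A symmetrized Pohozaev identity, tested with a dilation field, then gives the mass of each atom. This is the method of symmetrization used by Ohtsuka--Suzuki \cite{os} in dimension two; a related identity on $\R^n$ is in \cite{xu}. The description of the boundary problem by a pseudodifferential operator on $\Sigma$ is also known, see \cite{bg,ca}.

To prove Theorem \ref{main} we deform the parameter in \eqref{mf} from $0$ to $\rho$. The obstacle is that solutions may blow up at the resonant values on the way. For the mean field equation on surfaces, this approach was begun by Y.Y.~Li \cite{li} and completed by Chen--Lin \cite{cl}, who computed the jumps of the degree from sharp estimates on bubbling solutions. Malchiodi \cite{ma} recovered their formula by Morse theory. See \cite{nd2} for the corresponding count for $T$-curvature, and \cite{awz,llwyz} for recent computations of degree jumps. In the Chen--Lin formula the jumps vanish if the Euler characteristic is zero, and the Euler characteristic of our $\Sigma$ is always zero.

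We use this fact directly, through a vector field $V$ on $\Sigma$ without zeros. Tested with $V$, the same Pohozaev identity bounds $\int V\varphi\,d\mu_w$ by a constant which does not depend on $\varphi$. We add to $\varphi$ a finite rank term, depending on $\mu_w$, which violates this bound whenever $\mu_w$ is close to one of the limits in Theorem \ref{comp}. Solutions of the perturbed equation therefore cannot blow up, even at resonant values, and we remove the perturbation after the last of these values. A finite rank perturbation is also used in \cite{bchw}, to reduce one degree computation to a known one. To our knowledge, the use of such a term to exclude blow-up is new.

\section{Notation and Preliminaries}

From now on $Ker\,P^{4,3}_g\simeq\R$; in particular $M$ is connected. We omit $dV_g$ and $dS_g$ from integrals. For $x,y\in\Sigma$, we let $d(x,y)$ be the minimum of $1$ and the intrinsic distance, so $d=1$ between different components and $\log\frac1d\ge0$. Balls in $\Sigma$ are denoted by $B_p(r)$, and $\dv$ is the divergence on $(\Sigma,\hat g)$. We write $\N^*$ for the positive integers, $\rightharpoonup$ for weak convergence of measures, and $C$ for positive constants that may change from line to line. An operator on $C^\infty(\Sigma)$ is {\em smoothing} if it extends to a continuous map from distributions to smooth functions.

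Besides Sobolev embeddings, $H^s$ regularity for the Neumann Laplacian and the basic properties of pseudodifferential operators \cite[Section 18.1]{ho}, we use three classical results.

\medskip\noindent
{\bf (A) Leray--Schauder theorem} \cite[Theorem 11.6]{gt}. {\em Let $Y$ be a Banach space and let $\Phi:Y\times[0,1]\to Y$ be continuous and compact, with $\Phi(\cdot,0)=0$. If the fixed points of the maps $\Phi(\cdot,\tau)$, $0\le\tau\le1$, form a bounded set, then $\Phi(\cdot,1)$ has a fixed point.}

\medskip\noindent
{\bf (B) Hopf's theorem} \cite[Section 39]{st}. {\em Every closed smooth manifold of odd dimension carries a smooth vector field without zeros.}

\medskip\noindent
{\bf (C) Parametrix of a linear elliptic boundary problem} (\cite{bdm}; see also \cite[Section 20.1]{ho}). {\em Let $P$ be a differential operator on $M$ with principal part $\Delta_g^2$, and let $B_1,B_3$ be differential boundary operators of orders $1$ and $3$, all with smooth coefficients. Let $t$ be the distance to $\Sigma$. For $(x,\xi)\in T^*\Sigma$, $\xi\ne0$, let $b_j(x,\xi,\partial_t)$ be the principal part of $B_j$ at $x$, with tangential derivatives replaced by $i\xi$. Assume that $v\mapsto(b_1v(0),b_3v(0))$ is always a bijection from the bounded solutions of $(\partial_t^2-|\xi|^2)^2v=0$ on $[0,\infty)$ onto $\mathbb C^2$. Then there is a linear map $E:C^\infty(\Sigma)\to C^\infty(M)$ such that $PE$, $B_1E$ and $B_3E-Id$ are smoothing, and $f\mapsto Ef|_\Sigma$ is a classical pseudodifferential operator of order $-3$. Its principal symbol is $v(0)$, where $v$ is the bounded solution with data $(0,1)$.}

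\medskip
We first solve the linear problem, adding a rank one term to remove the kernel.

\begin{lem}\label{lin}
The map $\A u=\big(P^4_gu,\;P^3_gu+\int_\Sigma u\big)$ is an isomorphism of Fr\'echet spaces from $C^\infty(M)\cap\Hn$ onto $C^\infty(M)\times C^\infty(\Sigma)$.
\end{lem}

\begin{pf}
By \eqref{green}, for smooth $u\in\Hn$ the equation $\A u=(h,f)$ is equivalent to
\begin{equation}\label{weak}
\mathcal B(u,v):=\langle P^{4,3}_gu,v\rangle+2\int_\Sigma u\int_\Sigma v=\int_Mhv+2\int_\Sigma fv\qquad\text{for all }v\in\Hn.
\end{equation}
If $\mathcal B(u,\cdot)=0$, then $v=1$ gives $\int_\Sigma u=0$. Hence $u\in Ker\,P^{4,3}_g$, and so $u=0$. The scalar product $\int_M(\Delta_gu\,\Delta_gv+uv)$ defines the topology of $\Hn$. It differs from $\mathcal B$ by a compact form, because $H^2(M)$ maps compactly into $H^1(M)$ and $H^1(\Sigma)$. By the Fredholm alternative, \eqref{weak} has a unique solution $u\in\Hn$.

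To see that $u$ is smooth, write \eqref{weak} as $\int_M\Delta_gu\,\Delta_gv=\ell(v)$. Then $\ell(1)=0$, and $\ell$ is bounded on $H^1(M)$ because $u|_\Sigma\in H^{3/2}(\Sigma)$. Let $z\in H^1(M)$ solve the Neumann problem $-\int_M\nabla z\cdot\nabla v=\ell(v)$, $v\in H^1(M)$. Then $\Delta_gu-z$ is orthogonal to $\Delta_g(\Hn)$, so it is constant, and therefore $u\in H^3(M)$. If $u\in H^s(M)$ with $s\ge3$, the data of this Neumann problem lie in $H^{s-2}(M)\times H^{s-5/2}(\Sigma)$. This gives $z\in H^{s-1}(M)$ and $u\in H^{s+1}(M)$. Thus $\A$ is a continuous bijection, and the open mapping theorem applies.
\end{pf}

The operator in \eqref{mf} is defined by
\[
Kf=2\pi^2\,\A^{-1}(0,f)\big|_\Sigma .
\]
Let $K(x,y)$ be its kernel with respect to $dS_g$. For a smooth vector field $X$ on $\Sigma$ and $x\ne y$ we set
\[
K_X(x,y)=X(x)\cdot\nabla_xK(x,y)+X(y)\cdot\nabla_yK(x,y).
\]

\begin{lem}\label{ker}
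The operator $K$ is bounded from $H^s(\Sigma)$ to $H^{s+3}(\Sigma)$ for all $s$. Its kernel is a symmetric integrable function, smooth off the diagonal, with the following properties.

\smallskip\noindent
a) $\big|K(x,y)-\log\frac1{d(x,y)}\big|\le C$ and $|\nabla_xK(x,y)|\le C/d(x,y)$.

\smallskip\noindent
b) $K_X$ is bounded for every smooth vector field $X$.

\smallskip\noindent
c) If $X=\sum_ix^i\partial_i$ near $p$, in a chart centered at $p$, then $K_X(x,y)\to-1$ as $(x,y)\to(p,p)$.
\end{lem}

\begin{pf}
Let $u_i=\A^{-1}(0,f_i)$. By \eqref{weak}, $\int_\Sigma f_1Kf_2=\pi^2\mathcal B(u_1,u_2)$, so $K$ is symmetric.

We apply (C) with $P=P^4_g$, $B_1=\partial_n$ and $B_3=\frac12\partial_n\Delta_g+\langle L_g,\nabla_{\hat g}^2\,\cdot\,\rangle$. The bounded solutions of the model equation are $v=(\alpha+\beta t)e^{-t|\xi|}$, with data $(\beta-\alpha|\xi|,\ \beta|\xi|^2)$. So the hypothesis of (C) holds, and the data $(0,1)$ give $v(0)=|\xi|^{-3}$. Subtract from $Ef$ the function $t\,(B_1Ef)(x)$, cut off in a collar of $\Sigma$. This is a smoothing modification, after which $\partial_nEf=0$. Then $\A Ef=(0,f)+Rf$ with $R$ smoothing. Hence $\A^{-1}(0,f)=Ef-\A^{-1}Rf$, where $\A^{-1}R$ is smoothing by Lemma \ref{lin}. Thus $K$ is a classical pseudodifferential operator of order $-3$ with principal symbol $2\pi^2|\xi|^{-3}$. This gives the Sobolev bounds and the smoothness off the diagonal.

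It remains to study the kernel on a compact subset of a chart. Write $|\cdot|_x$ for the norms defined by $\hat g(x)$. With respect to Lebesgue measure, $K(x,y)$ is the kernel of an operator with principal symbol $2\pi^2|\xi|_x^{-3}(\det\hat g(x))^{-1/2}$. For $\xi\neq0$ this is the Fourier transform of $z\mapsto-\log|z|_x$ on $\R^3$. Cutting off low frequencies changes the inverse transform by a smooth function. Therefore, up to a smooth function of $(x,y)$,
\[
K(x,y)=k(x,x-y),\qquad k(x,z)=-\log|z|_x+r(x,z),\qquad r(x,z)=\int_{\R^3}e^{iz\cdot\xi}a(x,\xi)\,d\xi,
\]
where $a$ is a symbol of order $-4$. A smooth term does not affect a), b) or c), since $X(p)=0$ in c), so we discard it.

Symbols of order $-4$ are integrable on $\R^3$, so $r$ and $\nabla_xr$ are bounded. For the same reason
\[
z_j\,\partial_{z_i}r(x,z)=-\int_{\R^3}e^{iz\cdot\xi}\,\partial_{\xi_j}\big(\xi_ia(x,\xi)\big)\,d\xi
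\]
is continuous in $(x,z)$. At $z=0$ it is the integral of a derivative, and so it vanishes. Hence $|z||\nabla_zr|\to0$ as $z\to0$, uniformly in $x$. It follows that
\[
\big|k+\log|z|\big|\le C,\qquad|\nabla_xk|\le C,\qquad|\nabla_zk|\le\frac C{|z|},\qquad z\cdot\nabla_zk\to-1\ \text{ uniformly as }z\to0 .
\]
This proves a). It also proves b) and c), because
\[
K_X(x,y)=X(x)\cdot(\nabla_xk)(x,x-y)+\big(X(x)-X(y)\big)\cdot(\nabla_zk)(x,x-y).
\]
\end{pf}

We end this section with the identity on which both theorems rest.

\begin{lem}\label{poh}
Let $w,\psi\in C^\infty(\Sigma)$ and $\lambda\in\R$ satisfy $w=\psi+\lambda K\mu$, where $\mu=\mu_w$. Then for every smooth vector field $X$ on $\Sigma$,
\begin{equation}\label{id}
\int_\Sigma(\dv X+X\psi)\,d\mu+\frac\lambda2\iint_{\Sigma\times\Sigma}K_X(x,y)\,d\mu(x)\,d\mu(y)=0 .
\end{equation}
\end{lem}

\begin{pf}
From $\int_\Sigma\dv(e^wX)=0$ we get $\int_\Sigma(\dv X+Xw)\,d\mu=0$. Since $\mu$ has a bounded density, Lemma \ref{ker} a) allows us to differentiate under the integral sign and to use Fubini's theorem:
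\[
\int_\Sigma X(K\mu)\,d\mu=\iint_{\Sigma\times\Sigma}X(x)\cdot\nabla_xK(x,y)\,d\mu(x)\,d\mu(y).
\]
Exchanging $x$ and $y$ and using the symmetry of $K$, we see that this equals $\frac12\iint K_X\,d\mu\,d\mu$.
\end{pf}

\section{Proof of Theorem \ref{comp}}

Put $\mu_l=\mu_{w_l}$ and $Z_l=\int_\Sigma e^{w_l}$. By Lemma \ref{ker} a),
\begin{equation}\label{rep}
w_l(x)=\rho_l\int_\Sigma\log\frac1{d(x,y)}\,d\mu_l(y)+O(1),
\end{equation}
uniformly in $x$ and $l$. So $(w_l)$ is bounded in $L^1(\Sigma)$, and Jensen's inequality gives $Z_l\ge1/C$. If $\rho_l\le0$, then \eqref{rep} gives in turn $w_l\le C$, $\mu_l\le C$ and $|w_l|\le C$. Hence $\rho_l>0$ for large $l$, and then $w_l\ge-C$. Passing to a subsequence, we assume that $\mu_l\rightharpoonup\mu$, a probability measure. We consider the finite set
\[
S=\{p\in\Sigma:\ \rho\,\mu(\{p\})\ge3\}
\]
and proceed in three steps.

\medskip\noindent
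{\bf Step 1}\\
The sequence $(w_l)$ is bounded on compact subsets of $\Sigma\setminus S$. In particular $S\ne\emptyset$.

\smallskip\noindent
{\em Proof of Step 1}\\
Let $p\notin S$. There are $a\in(0,3)$ and a small $r>0$ such that $\rho_l\,\mu_l(B_p(3r))\le a$ for large $l$. Let $\sigma_l$ be the restriction of $\mu_l$ to $B_p(3r)$, normalized to have mass one. By \eqref{rep},
\[
w_l(x)\le C+a\int\log\frac1{d(x,y)}\,d\sigma_l(y)\qquad\text{for }x\in B_p(2r).
\]
Choose $q>1$ with $qa<3$. Jensen's inequality gives
\[
\int_{B_p(2r)}e^{qw_l}\le C\int\Big(\int_\Sigma d(x,y)^{-qa}\,dS_g(x)\Big)d\sigma_l(y)\le C .
\]
As $Z_l\ge1/C$, the densities $\mu_l$ are bounded in $L^q(B_p(2r))$. H\"older's inequality in \eqref{rep} now bounds $w_l$ on $B_p(r)$.

\medskip\noindent
{\bf Step 2}\\
The measure $\mu$ is supported on $S$.

\smallskip\noindent
{\em Proof of Step 2}\\
Fix $p\in S$. The function $y\mapsto\log\frac1{d(x,y)}$ is non-negative and lower semicontinuous, so \eqref{rep} gives
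\[
\liminf_{l\to\infty}w_l(x)\ge3\log\frac1{d(x,p)}-C\qquad\text{for }x\ne p .
\]
Since $d(\cdot,p)^{-3}$ is not integrable on $\Sigma$, Fatou's lemma gives $Z_l\to\infty$. By Step 1, $\mu_l=e^{w_l}/Z_l$ tends to zero locally uniformly on $\Sigma\setminus S$.

\medskip\noindent
{\bf Step 3}\\
For every $p\in S$ one has $\rho\,\mu(\{p\})=6$.

\smallskip\noindent
{\em Proof of Step 3}\\
Let $m=\mu(\{p\})>0$. Choose $X$ as in Lemma \ref{ker} c), vanishing near the other points of $S$. Then $X=0$ on $S$ and $\dv X(p)=3$. By Step 2,
\[
\int_\Sigma\dv X\,d\mu_l\to3m,\qquad\Big|\int_\Sigma X\varphi_l\,d\mu_l\Big|\le C\int_\Sigma|X|\,d\mu_l\to0 .
\]
The function $K_X$ is bounded and tends to $-1$ at $(p,p)$. It vanishes near $(p',p')$ for $p'\in S\setminus\{p\}$. At the off-diagonal points of $S\times S$ it is continuous and equal to $0$. The measures $\mu_l\otimes\mu_l$ give no mass to the diagonal, and they converge weakly to $\mu\otimes\mu$, which is supported on $S\times S$. Hence
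\[
\iint K_X\,d\mu_l\,d\mu_l\to-m^2 .
\]
Passing to the limit in \eqref{id} gives $3m-\frac\rho2m^2=0$, that is, $\rho m=6$.

\medskip
By Steps 2 and 3, the probability measure $\mu$ consists of $N=\#S\ge1$ atoms, each of mass $6/\rho$. So $\rho=6N$, and Theorem \ref{comp} is proved.\hfill\rule{2mm}{2mm}

\section{Proof of Theorem \ref{main}}

This section has three subsections. We first reduce \eqref{bvp} to \eqref{mf}, then construct the perturbation, and finally apply the Leray--Schauder theorem. Throughout we fix
\[
\rho=\frac{3\kappa}{2\pi^2}\notin6\N^*,\qquad\varphi=3\,\A^{-1}(-2Q_g,-T_g)\big|_\Sigma .
\]

\subsection{Reduction to the boundary}

\begin{lem}\label{red}
If $w\in C^\infty(\Sigma)$ solves \eqref{mf}, then $u=\A^{-1}(-2Q_g,\,-T_g+\kappa\mu_w)$ is a smooth solution of \eqref{bvp} with $\bar T=\kappa/\int_\Sigma e^w$.
\end{lem}

\begin{pf}
By the definitions of $K$, $\rho$ and $\varphi$, we have $3u|_\Sigma=\varphi+\rho K\mu_w=w$. Thus $\kappa\mu_w=\bar Te^{3u}$. Taking $v=1$ in \eqref{weak} gives
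\[
2\,Vol_{\hat g}(\Sigma)\int_\Sigma u=-2\int_MQ_g-2\int_\Sigma T_g+2\kappa=0 .
\]
So $\A u=(P^4_gu,P^3_gu)$, and \eqref{bvp} follows.
\end{pf}

\subsection{A perturbation which prevents blow-up}

By (B), we can fix a smooth vector field $V$ on $\Sigma$ without zeros. By Lemma \ref{ker} b), the number
\[
C_0=\sup|\dv V|+\sup|V\varphi|+\frac{|\rho|}2\sup|K_V|
\]
is finite. Consider the set of measures
\[
\mathcal C=\Big\{\frac1N\sum_{i=1}^N\delta_{p_i}:\ N\in\N^*,\ 6N\le\rho,\ p_1,\dots,p_N\in\Sigma\Big\},
\]
where the points need not be distinct. It is weakly compact, being a finite union of continuous images of the spaces $\Sigma^N$.

\begin{lem}\label{pert}
There are finitely many functions $f_1,\dots,f_J\in C^\infty(\Sigma)$ such that
\[
\sum_{j=1}^J\Big(\int_\Sigma Vf_j\,d\sigma\Big)^2>C_0\qquad\text{for every }\sigma\in\mathcal C.
\]
\end{lem}

\begin{pf}
Let $\sigma\in\mathcal C$. Its support is finite and $V$ has no zeros, so there is $f\in C^\infty(\Sigma)$ with $Vf>\sqrt{C_0}$ at each point of the support. The inequality $\int Vf\,d\sigma'>\sqrt{C_0}$ then holds for all $\sigma'$ in a weak neighborhood of $\sigma$. Finitely many such neighborhoods cover $\mathcal C$.
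\end{pf}

For a probability measure $\mu$ on $\Sigma$ we define the smooth function
\[
F(\mu)=\sum_{j=1}^J\Big(\int_\Sigma Vf_j\,d\mu\Big)f_j ,
\]
with $F=0$ if $\mathcal C$ is empty. These functions are bounded in $C^1(\Sigma)$ uniformly in $\mu$, and
\begin{equation}\label{sq}
\int_\Sigma V\big(F(\mu)\big)\,d\mu=\sum_{j=1}^J\Big(\int_\Sigma Vf_j\,d\mu\Big)^2 .
\end{equation}

\subsection{Continuation scheme}

Because $\rho\notin6\N^*$, the finite set $\{\tau\in[0,1]:\tau\rho\in6\N^*\}$ contains neither $0$ nor $1$. Choose a continuous function $\eta:[0,1]\to[0,1]$ which equals $1$ on this set and satisfies $\eta(0)=\eta(1)=0$. Define
\[
\Phi:C^0(\Sigma)\times[0,1]\to C^0(\Sigma),\qquad\Phi(w,\tau)=\tau\varphi+\eta(\tau)F(\mu_w)+\tau\rho\,K\mu_w .
\]
Then $\Phi(\cdot,0)=0$, and the fixed points of $\Phi(\cdot,1)$ are the solutions of \eqref{mf}.

The map $w\mapsto\mu_w$ is continuous from $C^0(\Sigma)$ to itself and bounded on bounded sets. Moreover $F$ has finite rank, and $K$ maps $L^2(\Sigma)$ boundedly into $H^3(\Sigma)$, which embeds compactly in $C^0(\Sigma)$. Hence $\Phi$ is continuous and compact.

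Every fixed point $w$ of $\Phi(\cdot,\tau)$ is smooth. Indeed $w\in H^3(\Sigma)$, and if $w\in H^s(\Sigma)$ with $s\ge3$, then $e^w$ lies in the Banach algebra $H^s(\Sigma)$, so that $w\in H^{s+3}(\Sigma)$.

\begin{lem}\label{bound}
The fixed points of the maps $\Phi(\cdot,\tau)$, $0\le\tau\le1$, form a bounded subset of $C^0(\Sigma)$.
\end{lem}

\begin{pf}
Otherwise there are $w_l=\Phi(w_l,\tau_l)$ with $\|w_l\|_{L^\infty}\to\infty$ and $\tau_l\to\tau$. Put $\mu_l=\mu_{w_l}$. Then
\[
w_l=\varphi_l+\tau_l\rho\,K\mu_l,\qquad\text{where}\quad\varphi_l=\tau_l\varphi+\eta(\tau_l)F(\mu_l)
\]
is bounded in $C^1(\Sigma)$. By Theorem \ref{comp}, $\tau\rho\in6\N^*$ and, along a subsequence, $\mu_l\rightharpoonup\sigma\in\mathcal C$. In particular $\eta(\tau_l)\to1$. On the other hand, \eqref{id} with $X=V$ and \eqref{sq} give
\[
\eta(\tau_l)\sum_{j=1}^J\Big(\int_\Sigma Vf_j\,d\mu_l\Big)^2
=-\int_\Sigma(\dv V+\tau_lV\varphi)\,d\mu_l-\frac{\tau_l\rho}2\iint K_V\,d\mu_l\,d\mu_l\le C_0 .
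\]
In the limit we obtain $\sum_j\big(\int Vf_j\,d\sigma\big)^2\le C_0$, which contradicts Lemma \ref{pert}.
\end{pf}

\noindent{\sc Proof of Theorem \ref{main}}.\enspace
By Lemma \ref{bound} and (A), the map $\Phi(\cdot,1)$ has a fixed point, which is a smooth solution of \eqref{mf}. Lemma \ref{red} turns it into a smooth solution $u$ of \eqref{bvp}, and $e^{2u}g$ is the required metric.\hfill\rule{2mm}{2mm}

\begin{rem}
a) Let $h$ be a smooth positive function on $\Sigma$. If $\varphi$ is replaced by $\varphi+\log h$, so that $w=3u|_\Sigma+\log h$, the same proof gives a conformal metric with zero $Q$-curvature, zero mean curvature and $T$-curvature $\kappa h/\int_\Sigma he^{3u}$.

\smallskip\noindent
b) By Lemma \ref{bound} and homotopy invariance, the Leray--Schauder degree of $Id-\Phi(\cdot,1)$ on large balls is $1$ for every non-resonant $\rho$. This is the value of the Chen--Lin formula \cite{cl} at Euler characteristic zero.

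\smallskip\noindent
c) The field $V$ is essential in Lemma \ref{pert}. For this reason the argument does not reprove the theorem of \cite{dm} on closed $4$-manifolds with non-zero Euler characteristic.
\end{rem}

\begin{thebibliography}{99}

\bibitem{awz} Ahmedou M., Wu L., Zhang L., {\em The singular Paneitz equation on four-manifolds: refined blow-up analysis and degree jumps}, arXiv:2611.34424.

\bibitem{bchw} Battaglia L., Caristo F., Hu Y., Wang B., {\em Multi-bubble solutions for a double mean field equation with boundary concentration}, arXiv:2612.12132.

\bibitem{bdm} Boutet de Monvel L., {\em Boundary problems for pseudo-differential operators}, Acta Math. 126 (1971), 11--51.

\bibitem{bg} Branson T.P., Gover A.R., {\em Conformally invariant non-local operators}, Pacific J. Math. 201 (2001), 19--60.

\bibitem{bm} Brezis H., Merle F., {\em Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

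\bibitem{ca} Case J.S., {\em Boundary operators associated to the Paneitz operator}, Indiana Univ. Math. J. 67 (2018), 293--327; arXiv:1509.08342.

\bibitem{cq1} Chang S.Y.A., Qing J., {\em The zeta functional determinants on manifolds with boundary I. The formula}, J. Funct. Anal. 147 (1997), 327--362.

\bibitem{cq2} Chang S.Y.A., Qing J., {\em The zeta functional determinants on manifolds with boundary II. Extremal metrics and compactness of isospectral set}, J. Funct. Anal. 147 (1997), 363--399.

\bibitem{cy} Chang S.Y.A., Yang P.C., {\em Extremal metrics of zeta function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{cl} Chen C.C., Lin C.S., {\em Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{dm} Djadli Z., Malchiodi A., {\em Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. 168 (2008), 813--858.

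\bibitem{gt} Gilbarg D., Trudinger N., {\em Elliptic Partial Differential Equations of Second Order}, 2nd edition, Springer-Verlag, 1983.

\bibitem{ho} H\"ormander L., {\em The Analysis of Linear Partial Differential Operators III}, Springer-Verlag, 1985.

\bibitem{llwyz} Lee Y., Li H., Wei J., Yang W., Zhang L., {\em The topological degree of the regular $SU(3)$ Toda system}, arXiv:2611.20013.

\bibitem{li} Li Y.Y., {\em Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{ma} Malchiodi A., {\em Morse theory and a scalar field equation on compact surfaces}, Adv. Differential Equations 13 (2008), 1109--1129.

\bibitem{nd0} Ndiaye C.B., {\em Constant $Q$-curvature metrics in arbitrary dimension}, J. Funct. Anal. 251 (2007), 1--58.

\bibitem{nd} Ndiaye C.B., {\em Constant $T$-curvature conformal metrics on 4-manifolds with boundary}, Pacific J. Math. 240 (2009), 151--184; arXiv:0708.0732.

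\bibitem{nd2} Ndiaye C.B., {\em Variational theory for the resonant $T$-curvature equation}, arXiv:2107.12608.

\bibitem{os} Ohtsuka H., Suzuki T., {\em Palais--Smale sequence relative to the Trudinger--Moser inequality}, Calc. Var. Partial Differential Equations 17 (2003), 235--255.

\bibitem{st} Steenrod N., {\em The Topology of Fibre Bundles}, Princeton University Press, 1951.

\bibitem{str} Struwe M., {\em The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{xu} Xu X., {\em Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. 222 (2005), 1--28.

\end{thebibliography}
\end{document}
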